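# A short proof of the invariance of the Δ-operator on semidensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khudaverdian's operator $\Delta^\#=\sum\partial^2/\partial x^i\partial\theta_i$ on semidensities of an odd symplectic supermanifold is the same in all Darboux coordinates. We give a short proof of this theorem, valid for every canonical transformation, including those depending on odd parameters. Beyond the Leibniz rule and the transformation law of the divergence, it uses one observation: a derivative in an odd coordinate never contains the monomial $\theta_1\cdots\theta_n$. We also prove directly Khudaverdian's theorem on the pull-back of semidensities to surfaces of codimension $(1.1)$.

*Contents*

1. Introduction
2. Invariance of the Δ-operator on semidensities
3. Semidensities on non-degenerate surfaces
4. Discussion

Appendix 1. Standard facts of supercalculus
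Appendix 2. Darboux coordinates adjusted to a surface
References

## 1. Introduction

A semidensity on a supermanifold is described in each coordinate system by a function, and a change of coordinates multiplies this function by the square root of the Berezinian. Throughout the paper, functions and coordinate changes have coefficients in an arbitrary Grassmann algebra $\Lambda$, so non-zero odd constants are allowed. This is the setting of H. M. Khudaverdian's paper [10].

The operator $\Delta_0=\sum\partial^2/\partial x^i\partial\theta_i$ was introduced by I. A. Batalin and G. A. Vilkovisky [2, 3] for the quantization of gauge theories. Its geometry was studied in [8, 15], where it acts on functions and depends on a volume form. The following two statements are due to Khudaverdian.

**Statement 1** ([10], Section 2). *On semidensities, the operator $\Delta_0$ does not depend on the choice of Darboux coordinates.*

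**Statement 2** ([10], Theorem of Section 5). *Let a non-degenerate surface $C$ of codimension $(1.1)$ be given in Darboux coordinates by $x^0=\theta_0=0$. Then $s\mapsto(\partial s/\partial\theta_0)|_C$ is a well-defined map from semidensities on the ambient supermanifold to semidensities on $C$.*

Statement 1 is the central result of [10]. We first recall its known proofs.

In [10] a canonical transformation is factored into transformations of three types. Two of the types are shown to be generated by Hamiltonians, one of them by a recursive construction. Invariance is then checked infinitesimally for these two types and by hand for the third. The arguments in [12] and [1] also integrate an infinitesimal identity along a family of canonical transformations. In [13] the operator is approached through the de Rham differential, and K. Bering [5] computes its expression in arbitrary coordinates.

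P. Ševera [16] gave an intrinsic construction (see [17, 6] for recent accounts). He computes the cohomology of multiplication by the symplectic form, identifies it with semidensities, and obtains the operator as a differential in a spectral sequence.

The most elementary proof known to us, and the closest to ours, is in A. S. Cattaneo's review [7]. Self-adjointness shows there that the operators of two Darboux charts differ by an odd function. Both operators have square zero, so this function is a constant, and an odd real constant vanishes. As is pointed out in [7], the last step fails in the presence of odd parameters. That argument therefore does not give Statement 1 in the generality of [10].

We also start from the fact that the two operators differ by a function. This fact is not new: it follows from formulae of [3, 10] and is stated explicitly by Khudaverdian and Th. Voronov [12]. Our contribution is the next step, which we have not found in the literature. We apply the difference to monomials in the odd coordinates of one chart and read off the top coefficient in the other chart. This shows at once that the difference is zero, for every $\Lambda$. No factorization, flow, cohomology or self-adjointness is needed, and neither is the identity $\Delta_0^2=0$.

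Section 2 contains the proof of Statement 1. In Section 3 we prove Statement 2 by a direct calculation, and in Section 4 we comment on the role of odd constants. Appendix 1 lists the general facts about supermanifolds that we use. Appendix 2 constructs the coordinates that appear in Statement 2; it is not needed for Statement 1.

## 2. Invariance of the Δ-operator on semidensities

Let $E^{n.n}$ be an odd symplectic supermanifold. We write $p$ for parity and use left derivatives. In Darboux coordinates $z=(x^1,\dots,x^n,\theta_1,\dots,\theta_n)$, with $x^i$ even and $\theta_i$ odd, the odd Poisson bracket is

$$
\{f,g\}=\sum_i\left(\frac{\partial f}{\partial x^i}\frac{\partial g}{\partial\theta_i}+(-1)^{p(f)}\frac{\partial f}{\partial\theta_i}\frac{\partial g}{\partial x^i}\right).
\tag{2.1}
$$

Put $\Delta_0=\sum_i\partial^2/\partial x^i\partial\theta_i$. For an even function $h$ we have $\{f,h\}=(-1)^{p(f)}\{h,f\}$, and the Leibniz rule gives

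$$
\Delta_0(hf)=(\Delta_0h)f+\{h,f\}+h\,\Delta_0f .
\tag{2.2}
$$

Let $\tilde z=(\tilde x,\tilde\theta)$ be a second Darboux system, with operator $\tilde\Delta_0$. Modulo nilpotents, the relations $\{\tilde x^i,\tilde\theta_j\}=\delta^i_j$ say that $\partial\tilde\theta/\partial\theta$ is the inverse transpose of $\partial\tilde x/\partial x$. Hence $\operatorname{Ber}(\partial\tilde z/\partial z)$ has the same numerical part as $\det^2(\partial\tilde x/\partial x)$, and we may put

$$
J=\operatorname{Ber}^{1/2}\frac{\partial\tilde z}{\partial z}.
$$

The two expressions $s\sqrt{Dz}=\tilde s\sqrt{D\tilde z}$ of a semidensity are related by $s=J\tilde s$.

The coordinate divergence of a vector field $X=\sum(a^i\,\partial/\partial x^i+b_i\,\partial/\partial\theta_i)$ is

$$
\operatorname{div}_zX=\sum_i\left(\frac{\partial a^i}{\partial x^i}-(-1)^{p(X)}\frac{\partial b_i}{\partial\theta_i}\right).
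\tag{2.3}
$$

As on any supermanifold (see Appendix 1), it transforms by the rule

$$
\operatorname{div}_{\tilde z}X=\operatorname{div}_zX+X(\log J^2).
\tag{2.4}
$$

For the Hamiltonian field $\mathbf D_f=\{f,\cdot\}$, formulae (2.1) and (2.3) give $\operatorname{div}_z\mathbf D_f=2(-1)^{p(f)}\Delta_0f$, as observed in [8]. The same holds in the coordinates $\tilde z$. So (2.4) with $X=\mathbf D_f$ reads

$$
J\,\tilde\Delta_0f=J\,\Delta_0f+\{J,f\}.
\tag{2.5}
$$

**Definition** ([10]). *For a semidensity $\mathbf s=s\sqrt{Dz}$ written in Darboux coordinates, put $\Delta^\#\mathbf s=(\Delta_0s)\sqrt{Dz}$.*

**Theorem 1.** *The operator $\Delta^\#$ is well defined. That is, for any two Darboux systems and any function $f$,*

$$
\Delta_0(Jf)=J\,\tilde\Delta_0f .
\tag{2.6}
$$

Combining (2.2) for $h=J$ with (2.5), we get

$$
\Delta_0(Jf)=J\,\tilde\Delta_0f+(\Delta_0J)\,f .
\tag{2.7}
$$

It remains to show that $\Delta_0J=0$.

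For $I=\{i_1<\dots<i_k\}$ write $\theta_I=\theta_{i_1}\cdots\theta_{i_k}$, with $\theta_\emptyset=1$, and define $\tilde\theta_I$ in the same way. Every function has a unique expansion $g=\sum_I\theta_I\,g_I(x)$ in the coordinates $z$. Denote by $\operatorname{top}(g)$ the coefficient of $\theta_1\cdots\theta_n$ in this expansion. We need the following lemma, which does not involve the symplectic structure.

**Lemma 1.** *Let $V$ be a homogeneous function such that $\operatorname{top}(V\tilde\theta_I)=0$ for all $I$. Then $V=0$.*

*Proof.* The Jacobi matrix $\partial\tilde z/\partial z$ is invertible and its off-diagonal blocks have nilpotent entries, so the block $\partial\tilde\theta/\partial\theta$ is invertible. Hence $(x,\tilde\theta)$ is also a coordinate system, and every monomial $\theta_K$ can be written as $\sum_I\tilde\theta_I\,c_I(x)$. Therefore

$$
\operatorname{top}(V\theta_K)=\sum_I\operatorname{top}(V\tilde\theta_I)\,c_I(x)=0 .
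$$

Up to sign, the left-hand side is the coefficient in $V$ of the monomial complementary to $\theta_K$. So all coefficients of $V$ vanish. ∎

We now finish the proof of Theorem 1. The monomial $\tilde\theta_I$ does not depend on $\tilde x$, so $\tilde\Delta_0\tilde\theta_I=0$. Putting $f=\tilde\theta_I$ in (2.7) gives

$$
(\Delta_0J)\,\tilde\theta_I=\Delta_0(J\tilde\theta_I).
$$

The right-hand side is a sum of derivatives with respect to the $\theta_i$, so its top coefficient is zero. By Lemma 1, $\Delta_0J=0$, and (2.7) becomes (2.6). ∎

The equation $\Delta_0\operatorname{Ber}^{1/2}(\partial\tilde z/\partial z)=0$, proved along the way, is the Batalin–Vilkovisky identity [3].

## 3. Semidensities on non-degenerate surfaces

A surface $C\subset E^{n.n}$ is *non-degenerate* if the symplectic form restricts to a symplectic form on it. Let $C$ be such a surface of codimension $(1.1)$. In this section we write Darboux coordinates as $z=(x^0,\theta_0,w)$, where $w=(x^i,\theta_i)$ and $1\le i\le n-1$.

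The coordinates are *adjusted* to $C$ if $x^0$ and $\theta_0$ generate the ideal $\mathcal I$ of functions vanishing on $C$. Then $w$ restricts to Darboux coordinates on $C$. Adjusted coordinates exist near every point of $C$ (Appendix 2).

In [10], Statement 2 is deduced from the invariant semidensity of [11, 9] together with a continuity argument. A direct check is also indicated there and carried out for transformations of the pair $(x^0,\theta_0)$ alone. It rests on the fact that $x^0$ and $\theta_0$ are rescaled by inverse factors. The next lemma extends this mechanism to all changes of adjusted coordinates at once.

Let $z$ and $\tilde z$ be two adjusted systems. Let $J$ be as in Section 2, and let $J_C$ be the corresponding factor for the change $w\mapsto\tilde w$ on $C$.

**Lemma 2.** *The function $a=(\partial\tilde x^0/\partial x^0)|_C$ is invertible. For every function $g$,*

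$$
\frac{\partial g}{\partial\tilde\theta_0}\Big|_C=a\,\frac{\partial g}{\partial\theta_0}\Big|_C,\qquad
J|_C=|a|\,J_C,\qquad
\frac{\partial J}{\partial\theta_0}\Big|_C=0 .
\tag{3.1}
$$

*Here $|a|=a\operatorname{sgn}a$, and $\operatorname{sgn}a$ is the sign of the numerical part of $a$.*

*Proof.* Derivatives with respect to $w$ preserve $\mathcal I$. So on $C$ the Jacobi matrix is block triangular, with diagonal blocks $\partial\tilde w/\partial w$ and $N=\partial(\tilde x^0,\tilde\theta_0)/\partial(x^0,\theta_0)$. In particular, the diagonal entries $a$ and $b=(\partial\tilde\theta_0/\partial\theta_0)|_C$ of $N$ are invertible.

Put $h=\tilde x^0$. Then

$$
0=\tfrac12\{h,h\}=\frac{\partial h}{\partial x^0}\frac{\partial h}{\partial\theta_0}+\sum_{i\ge1}\frac{\partial h}{\partial x^i}\frac{\partial h}{\partial\theta_i}.
$$

The last sum lies in $\mathcal I^2$, and $\partial h/\partial x^0$ is invertible near $C$. Hence $\partial h/\partial\theta_0\in\mathcal I^2$. Since all derivatives of $h$ in the variables $w$ lie in $\mathcal I$, it follows that

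$$
\{h,g\}|_C=a\,\frac{\partial g}{\partial\theta_0}\Big|_C,\qquad(\Delta_0h)|_C=0 .
\tag{3.2}
$$

In the coordinates $\tilde z$ we have $\{h,g\}=\partial g/\partial\tilde\theta_0$. This proves the first relation in (3.1).

For $g=\tilde\theta_0$ that relation says $ab=1$. The block $N$ is triangular on $C$, so $\operatorname{Ber}N=a/b=a^2$. This proves the second relation.

Finally, $\tilde\Delta_0h=0$, so (2.5) gives $\{h,J\}=-J\Delta_0h$. Restricting to $C$ and using (3.2), we obtain the third relation. ∎

For $s=J\tilde s$, the three relations (3.1) give

$$
\frac{\partial s}{\partial\theta_0}\Big|_C
=|a|\,J_C\,\frac{\partial\tilde s}{\partial\theta_0}\Big|_C
=(\operatorname{sgn}a)\,J_C\,\frac{\partial\tilde s}{\partial\tilde\theta_0}\Big|_C .
\tag{3.3}
$$

Choose a co-orientation of the hypersurface underlying $C$, and use adjusted coordinates in which $x^0$ increases in the chosen direction. Then $\operatorname{sgn}a=1$, and (3.3) is the transformation law of a semidensity on $C$. We have proved the following.

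**Theorem 2.** *Let $\mathbf s$ be any semidensity on $E$, and let $C$ be a co-oriented non-degenerate surface of codimension $(1.1)$. Write $\mathbf s=s\sqrt{Dz}$ in adjusted coordinates. Then*

$$
\mathcal K(\mathbf s)=\frac{\partial s}{\partial\theta_0}\Big|_{x^0=\theta_0=0}\sqrt{Dw}
\tag{3.4}
$$

*does not depend on these coordinates. It is a semidensity on $C$, of parity opposite to that of $\mathbf s$.*

**Remark.** The co-orientation only fixes a sign that is left implicit in [10], where questions of orientation are set aside. Some convention is necessary: the change $(x^0,\theta_0)\mapsto(-x^0,-\theta_0)$ has $J=J_C=1$ and reverses (3.4). Alternatively, on both $E$ and $C$ one can take the branch of $\operatorname{Ber}^{1/2}$ with the sign of $\det(\partial\tilde x/\partial x)$. Then Section 2 is unchanged, $J|_C=aJ_C$, and Theorem 2 holds with no co-orientation.

The derivative $\partial/\partial\theta_0$ has square zero and anticommutes with the other $\partial/\partial\theta_i$. So Theorems 1 and 2 also give the relation $\mathcal K\Delta^\#=-\Delta^\#_C\,\mathcal K$ of [10].

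## 4. Discussion

Odd constants are a real obstacle to an argument based on $\Delta_0^2=0$. For an odd $\nu\in\Lambda$, the operator $\Delta_0+\nu$ has square zero, is formally self-adjoint, and has the same commutators with functions as $\Delta_0$. None of these properties can distinguish the two operators.

Such constants do occur for general volume forms ([10], Section 4.3). For example, $s=1-\nu x^1\theta_1$ satisfies $\Delta_0s=\nu s$. The top coefficient does distinguish the two operators, since it vanishes on the image of $\Delta_0+\nu$ only when $\nu=0$.

The ingredients of our argument are familiar. The functional $\operatorname{top}$ is the Berezin integral over the Lagrangian surfaces $x=\mathrm{const}$, and its vanishing on the image of $\Delta_0$ is the most trivial case of the Batalin–Vilkovisky–Schwarz version of the Stokes theorem [15]. In Corollary 1 of [10] the same coefficient is shown, with the help of Statement 1, to be an invariant of closed semidensities. The mixed coordinates $(x,\tilde\theta)$ are those used for generating functions. The point of Section 2 is that no invariance of $\operatorname{top}$ is required: it is enough to use it in a single chart.

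## Appendix 1. Standard facts of supercalculus

A function on a coordinate domain is a polynomial in the $\theta_i$ whose coefficients are smooth $\Lambda$-valued functions of $x$. The following local facts hold on any supermanifold, with the generators of $\Lambda$ treated as parameters. See [4, 14] for (a) and (b), and [18] for (c).

**(a) Inverse function theorem.** A system of even and odd functions whose Jacobi matrix is invertible at a point is a coordinate system near that point.

**(b) Change of variables.** Put $B=\operatorname{Ber}(\partial\tilde z/\partial z)$. For compactly supported $g$ on a connected domain, $\int g\,D\tilde z=\pm\int Bg\,Dz$, with a sign independent of $g$.

**(c) Rectification.** Let $X$ be an even vector field and $f$ an even function with $Xf$ invertible. Then near a point of the hypersurface $f=0$, the equation $Xv=g$ has a unique solution with a prescribed restriction to this hypersurface. This fact is used only in Appendix 2.

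For completeness we recall how (2.4) follows from (b). By (2.3),

$$
Xg+(\operatorname{div}_zX)g=\sum_i\left(\frac{\partial(a^ig)}{\partial x^i}-(-1)^{p(X)}\frac{\partial(b_ig)}{\partial\theta_i}\right).
$$

So $\operatorname{div}_zX$ is the unique function $u$ such that $\int(Xg+ug)\,Dz=0$ for all compactly supported $g$. Replace $g$ by $Bg$ and apply (b). This shows that $\operatorname{div}_zX+B^{-1}XB$ has the same property with respect to $D\tilde z$, which is (2.4).

## Appendix 2. Darboux coordinates adjusted to a surface

The existence of adjusted coordinates is asserted in [10] without a detailed proof. We supply one, following the classical procedure of splitting off a canonical pair. All constructions are local.

*The pair $x^0,\theta_0$.* Let $C$ be given by equations $f=\varphi=0$, with $f$ even and $\varphi$ odd. The fields $\mathbf D_f$ and $\mathbf D_\varphi$ span the symplectic orthogonal complement of $TC$. Since $C$ is non-degenerate, the matrix of brackets of $f$ and $\varphi$ is invertible. Its diagonal entries are odd, so $\{f,\varphi\}$ is invertible.

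Apply (c) to the even field $\{\cdot,\varphi\}$. We obtain an even function $y$ that vanishes on $f=0$ and satisfies $\{y,\varphi\}=1$. It equals $f$ times an invertible function.

Put $\gamma=\{y,y\}$. The Jacobi identity gives $\{y,\gamma\}=\{\varphi,\gamma\}=0$. Also $\{\varphi,\varphi\}=\{\gamma,\gamma\}=0$, because $\varphi$ and $\gamma$ are odd. Hence the functions

$$
x^0=y-\tfrac12\varphi\gamma,\qquad\theta_0=\varphi
\tag{Ap2.1}
$$

generate $\mathcal I$ and satisfy

$$
\{x^0,\theta_0\}=1,\qquad\{\theta_0,\theta_0\}=0,\qquad\{x^0,x^0\}=\gamma-\{y,\varphi\gamma\}=0 .
$$

*The remaining coordinates.* Consider the odd field $P=\{x^0,\cdot\}$ and the even field $R=\{\cdot,\theta_0\}$. They commute, $P^2=0$, and

$$
P\theta_0=Rx^0=1,\qquad Px^0=R\theta_0=0 .
$$

We claim that every function $u$ on $C$ has a unique extension $\hat u$ with $P\hat u=R\hat u=0$.

For existence, use (c) to choose an extension $v$ with $Rv=0$, and put $\hat u=v-\theta_0Pv$.

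For uniqueness, let $g=x^0g_1+\theta_0g_2$ be annihilated by $P$ and $R$. The equation $\theta_0Pg=0$ gives $\theta_0g_2=-x^0\theta_0Pg_1$. So $g$ vanishes on the hypersurface $x^0=0$, and $g=0$ by (c).

The field $\mathbf D_{\hat u}$ annihilates $x^0$ and $\theta_0$, so it is tangent to $C$. Therefore $\{\hat u_1,\hat u_2\}$ restricts to the induced bracket $\{u_1,u_2\}_C$. By the Jacobi identity it is annihilated by $P$ and $R$, so it is the extension of that bracket. Thus the extensions of Darboux coordinates on $C$, together with $x^0$ and $\theta_0$, satisfy the canonical relations. By (a) they form a coordinate system, and it is adjusted to $C$.

**Remark.** The construction also shows that $\mathcal K(\mathbf s)$ depends only on the first two derivatives of the surface. Indeed, with $q=\{f,\varphi\}^{-1}$ we have

$$
y=qf-\tfrac12q\{q,\varphi\}f^2+O(f^3).
$$

By (Ap2.1), the 2-jets of $x^0$ and $\theta_0$ at a point of $C$ are then determined by those of $f$ and $\varphi$. These jets suffice to compute (3.4), because $\Delta^\#(x^0\mathbf s)$ equals $(\partial s/\partial\theta_0)\sqrt{Dz}$ on $C$, and the passage from $\sqrt{Dz}$ to $\sqrt{Dw}$ uses only $dx^0$ and $d\theta_0$.
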